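# Condensation and collapse of the 2D cubic–quintic Bose gas by conditioning on particle positions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Nguyen and Ricaud on condensation and collapse of a trapped two-dimensional Bose gas with two-body attraction and three-body repulsion. The density of one particle, conditioned on the positions of $j$ others, is an $L^2$-valued martingale bounded by the kinetic energy. Some of its increments must be small, and the Cauchy–Schwarz inequality then gives the mean-field lower bound. No de Finetti theorem, spectral cut-off or a priori many-body estimate is needed. The proof also enlarges the range of scaling exponents from $\alpha<1/8$, $\beta<1/16$ to $\alpha<1/2$, $\beta<1/4$.

## 1. Introduction

### The theorem

Fix $s>0$. Let $U\in L^1\cap L^\infty(\mathbb R^2)$ and $W\in L^1\cap L^\infty(\mathbb R^4)$ be nonnegative with integral one. Assume that $U$ is even and that $W(x-y,x-z)$ is symmetric in $x,y,z$. Put $U_r=r^2U(r\,\cdot)$ and $W_R=R^4W(R\,\cdot)$. On $L^2_{\rm sym}(\mathbb R^{2N})$ consider

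$$
H_N=\sum_{i}\big(-\Delta_{i}+|x_i|^s\big)-\frac a{N-1}\sum_{i<j}U_{N^\alpha}(x_i-x_j)+\frac b{(N-1)(N-2)}\sum_{i<j<k}W_{N^\beta}(x_i-x_j,x_i-x_k).
$$

Let $E_N=N^{-1}\inf\operatorname{spec}H_N$. Let $E^{\rm NLS}_{a,b}$ be the infimum, over $L^2$-normalized $v\in H^1(\mathbb R^2)$, of

$$
\mathcal E^{\rm NLS}_{a,b}(v)=\int_{\mathbb R^2}\Big(|\nabla v|^2+|x|^s|v|^2-\frac a2|v|^4+\frac b6|v|^6\Big).
$$

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$, and set

$$
a_*=\|Q\|_2^2,\qquad Q_0=Q/\|Q\|_2,\qquad p=s\int|x|^sQ_0^2,\qquad q=\frac16\int Q_0^6 .
$$

We write $\gamma^{(k)}_\Psi$ for the $k$-particle reduced density matrix of $\Psi$, with trace one.

**Theorem.** *Let $0<\alpha<1/2$ and $0<\beta<1/4$, and let $\Psi_N$ be normalized ground states of $H_N$.*

**(i)** *Fix $a,b>0$, and assume $\alpha<\beta$ if $a\ge a_*$. Then $E_N\to E^{\rm NLS}_{a,b}>-\infty$. There is a Borel probability measure $\nu$ supported on the minimizers of $\mathcal E^{\rm NLS}_{a,b}$ such that, along a subsequence,*

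$$
\operatorname{Tr}\Big|\gamma^{(k)}_{\Psi_N}-\int|v^{\otimes k}\rangle\langle v^{\otimes k}|\,d\nu(v)\Big|\to0\qquad\text{for all }k\ge1 .
$$

*If the minimizer is unique up to a phase, then $\nu$ can be taken to be a point mass and the whole sequence converges.*

**(ii)** *Assume $|x|U\in L^1$. Let $\ell_N\asymp N^{-\eta}$, where*

$$
0<\eta<\min\Big\{\frac{\alpha}{s+3},\ \beta,\ \frac{1-2\alpha}{2s+2}\Big\}. \tag{1}
$$

*Let $a=a_N\ge0$ and $b=b_N\ge0$ satisfy, for some $\zeta\in[0,\infty)$,*

$$
\Big(1-\frac{a_N}{a_*}\Big)\ell_N^{-s-2}\to\frac{(1-\zeta)p}{2},\qquad b_N\,\ell_N^{-s-4}\to\frac{\zeta p}{4q}. \tag{2}
$$

*Assume $\alpha<\beta$ if $\zeta\ge1$. Then $E_N$ and $E^{\rm NLS}_{a_N,b_N}$ both have the form*

$$
\Big(\frac12+\frac1s-\frac\zeta4+o(1)\Big)\,p\,\ell_N^s .
$$

*In particular, their ratio tends to $1$ if $\zeta\ne2(s+2)/s$. For every $\zeta$, the normalized functions $\Phi_N=\ell_N^{N}\Psi_N(\ell_N\,\cdot)$ satisfy*

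$$
\operatorname{Tr}\Big|\gamma^{(k)}_{\Phi_N}-|Q_0^{\otimes k}\rangle\langle Q_0^{\otimes k}|\Big|\to0\qquad\text{for all }k\ge1 .
$$

*The conclusions also hold for normalized symmetric $\Psi_N$ whose energy per particle is $E_N+o(1)$ in (i), or $E_N+o(\ell_N^s)$ in (ii).*

### Previous results

Nguyen and Ricaud [NR, Theorem 1.4] proved the theorem for $\alpha<1/8$ and $\beta<1/16$. In (ii) they assume $\zeta\neq2(s+2)/s$ and

$$
\eta<\min\Big\{\frac\alpha{s+3},\ \beta,\ \frac{1-8\alpha}{4s},\ \frac{1-16\beta}{4s}\Big\}.
$$

They sketch an extension of (i) to $\alpha<1/4$, $\beta<1/8$, and leave the range $\alpha<1/2$, $\beta<1/4$ open.

Their hypotheses imply ours. The last entry in (1) is redundant when $\alpha\le1/4$. For (2), put $A_N=2(1-a_N/a_*)/p$ and $D_N=4qb_N/p$. They assume

$$
A_ND_N^{-\frac{s+2}{s+4}}\to(1-\zeta)\zeta^{-\frac{s+2}{s+4}}\in(-\infty,\infty],
$$

and define $\ell_N$ by $A_N\ell_N^{-s-2}=1-\zeta$ if $\zeta\ne1$, or by $D_N\ell_N^{-s-4}=\zeta$ if $\zeta\ne0$. Either definition gives one limit in (2), and the displayed assumption then gives the other.

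To my knowledge, [NR] contains the only earlier proof of that theorem. The closest related results are these.

- Li, Li and Wang [LLW] treat rotating harmonic traps by the quantum de Finetti method, for $\alpha<1/12$ and $\beta<1/24$. They also report work of Li and Zhao on the value $\zeta=2(s+2)/s$, under a nondegeneracy condition.
- Nguyen [Ng] reaches $\alpha<1/2$, $\beta<1/4$ for the energy of the untrapped gas, using a variant of Onsager's lemma. This requires a three-body potential of product form $V(x-y)V(x-z)$ with $0\le\widehat V\in L^1$.
- Triay and Visconti [TV] prove stability of the second kind for the three-dimensional model.
- For $b=0$, see [Le] for an elementary approach, [LNR] for collapse, and [JV] for arbitrarily large $\alpha$ at fixed subcritical coupling.

### What is new

The proof in [NR] projects onto a low-energy subspace, bounds its dimension semiclassically, estimates the projection errors, and applies the information-theoretic quantum de Finetti theorem. It then obtains an a priori bound from a perturbed Hamiltonian, applies a second quantum de Finetti theorem, and relates the two resulting measures. Collapse needs a separate argument.

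Here the many-body input is a single inequality, Lemma 1, proved by Pythagoras' theorem and Cauchy–Schwarz. Lemmas 2 and 3 are one-body statements. They treat (i) and (ii) together, and the measure $\nu$ is constructed directly. No result of [NR] is used.

Conditioning to remove correlations is a known idea, called correlation rounding [BRS, RT]. It underlies information-theoretic de Finetti theorems [BH] and mean-field bounds for spin systems [JKR]. Treating $|\Psi|^2$ as a classical law in the Hartree limit goes back at least to Kiessling [Ki]. The new point is to condition on exact positions and track the $L^2$ norm of the conditional density, which the kinetic energy controls with no cut-off. In the one-body part, the way $\alpha<\beta$ is used comes from [NR], and the identification of the profile follows [GS, NR].

## 2. Preliminaries

A *state* is a normalized symmetric function $\psi\in L^2(\mathbb R^{2n})$, with any number $n\ge1$ of particles, for which

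$$
T(\psi)=\|\nabla_{x_1}\psi\|_2^2\qquad\text{and}\qquad P(\psi)=\int|x|^s\rho_\psi
$$

are finite. Here $\rho_\psi(x)=\int|\psi(x,Z)|^2dZ$. Constants $c,C>0$ are independent of $N$, which is always taken large.

### Standard facts

We use the following classical results.

**(F1) Gagliardo–Nirenberg inequalities** [We, GNN, Kw]. For normalized $u\in H^1(\mathbb R^2)$ and $2\le\sigma<\infty$, one has $\|u\|_\sigma^\sigma\le C_\sigma\|\nabla u\|_2^{\sigma-2}$. For $\sigma=4$ the sharp form is $\frac{a_*}2\|u\|_4^4\le\|\nabla u\|_2^2$. Its nonnegative optimizers are the functions $\sqrt t\,Q_0(\sqrt t\,x+x_0)$ with $t>0$, $x_0\in\mathbb R^2$. The function $Q_0$ is strictly radially decreasing, decays exponentially, and has $\|\nabla Q_0\|_2=1$.

**(F2) Rellich compactness.** A sequence bounded in $H^1(\mathbb R^2)$ and in $L^2(|x|^sdx)$ is precompact in $L^\sigma$ for $2\le\sigma<\infty$.

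**(F3) Schrödinger operators** [RS, Chapter XIII]. Let $V\in L^2(\mathbb R^2)$ be real. The essential spectrum of $-\Delta+V$ is $[0,\infty)$, and that of $-\Delta+|x|^s+V$ is empty. For either operator, an eigenvalue at the bottom of the spectrum is simple and has a strictly positive eigenfunction.

Cauchy–Schwarz in the variable $Z$ gives the Hoffmann-Ostenhof inequality $\|\nabla\sqrt{\rho_\psi}\|_2^2\le T(\psi)$. Hence, for every state,

$$
\frac{a_*}2\|\rho_\psi\|_2^2\le T(\psi),\qquad \|\rho_\psi\|_2^4\le\|\rho_\psi\|_3^3. \tag{3}
$$

The second inequality is Cauchy–Schwarz with $\int\rho_\psi=1$.

### A common scaling for both regimes

Put $\ell=1$ in case (i) and $\ell=\ell_N$ in case (ii). Suppressing some indices $N$, set

$$
\lambda=\ell^{-s-2},\quad r=\ell N^\alpha,\quad R=\ell N^\beta,\quad \kappa_N=\lambda(1-a/a_*),\quad B_N=b\,\ell^{-s-4}.
$$

In both cases $a$ has a positive limit, $\kappa_N$ and $B_N$ have finite limits $\kappa$ and $B$, and the hypotheses give

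$$
\lambda\ge1,\qquad R\to\infty,\qquad (\lambda r+R^2)N^{-1/2}\to0, \tag{4}
$$

$$
\text{either }\ \kappa>0,\qquad\text{or }\ B>0\ \text{ and }\ r/R\to0. \tag{5}
$$

For an $N$-particle state $\Psi$, let $\Phi=\ell^N\Psi(\ell\,\cdot)$ and let $(X_1,\dots,X_N)$ have probability density $|\Phi|^2$. Then $\ell^{-s}N^{-1}\langle\Psi,H_N\Psi\rangle$ equals

$$
\mathcal E_N(\Phi):=\lambda\Big(T(\Phi)-\frac a2\,\mathbb E\,U_r(X_1-X_2)\Big)+\frac{B_N}6\,\mathbb E\,W_R(X_1-X_2,X_1-X_3)+P(\Phi).
$$

We compare this with two functionals of a state $\psi$. Writing $\rho=\rho_\psi$, $T=T(\psi)$ and $P=P(\psi)$, they are

$$
\begin{aligned}
F_N(\psi)&=\lambda\Big(T-\frac a2I_2(\rho)\Big)+\frac{B_N}6I_3(\rho)+P-\varepsilon_N(1+T),\\
L_N(\psi)&=\lambda\Big(T-\frac a2\|\rho\|_2^2\Big)+\frac{B_N}6\|\rho\|_3^3+P,
\end{aligned}
$$

where

$$
I_2(\rho)=\iint U_r(x-y)\rho(x)\rho(y),\qquad I_3(\rho)=\iiint W_R(x-y,x-z)\rho(x)\rho(y)\rho(z).
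$$

Here $\varepsilon_N=C_0(\lambda r+R^2)N^{-1/2}\to0$, with $C_0$ fixed in Lemma 1. Thus $F_N$ is the Hartree functional minus a small error. On one-particle states, $L_N$ is the rescaled NLS functional, with infimum $\ell^{-s}E^{\rm NLS}_{a,b}$.

## 3. From many bodies to Hartree

Let $\Phi$ be an $N$-particle state. For $0\le j<N$, freeze the first $j$ positions:

$$
\Phi^{[j]}=\frac{\Phi(X_1,\dots,X_j,\cdot)}{\|\Phi(X_1,\dots,X_j,\cdot)\|_2}.
$$

This is almost surely a state with $N-j$ particles. The squared denominator is the density of $(X_1,\dots,X_j)$. So Fubini's theorem and symmetry give

$$
\mathbb E\,T(\Phi^{[j]})=T(\Phi),\qquad \mathbb E\,P(\Phi^{[j]})=P(\Phi),\qquad \mathbb E\,\gamma^{(k)}_{\Phi^{[j]}}=\gamma^{(k)}_\Phi\quad(k\le N-j). \tag{6}
$$

**Lemma 1.** *If $C_0$ is large enough, then for every $N\ge5$ and every $N$-particle state $\Phi$ there is an integer $0\le m\le N/2$ such that*

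$$
\mathcal E_N(\Phi)\ge\mathbb E\,F_N(\Phi^{[m]}).
$$

**Proof.** *Choice of $m$.* Let $\rho_j=\rho_{\Phi^{[j]}}$. By symmetry, this is the conditional density of $X_i$ given $X_1,\dots,X_j$, for every $i>j$. Taking $i=N$ shows that $(\rho_j)_{0\le j<N}$ is a martingale. By (3) and (6),

$$
t_j:=\mathbb E\|\rho_j\|_2^2\le\tau:=2T(\Phi)/a_* .
$$

Martingale increments are orthogonal, so $\mathbb E\|\rho_k-\rho_j\|_2^2=t_k-t_j$ for $j\le k$. The sum of $t_{m+2}-t_m$ over $0\le m\le N/2$ telescopes to at most $2\tau$. Hence, for one such $m$,

$$
\mathbb E\|\rho_{m+1}-\rho_m\|_2^2\le\mathbb E\|\rho_{m+2}-\rho_m\|_2^2\le d^2:=4\tau/N. \tag{7}
$$

Write $\rho=\rho_m$. By symmetry we may compute the interactions using $X_{m+1},X_{m+2},X_{m+3}$.

*Two-body term.* By Cauchy–Schwarz and (7),

$$
\mathbb E\,U_r(X_1-X_2)-\mathbb E\,I_2(\rho)=\mathbb E\int U_r(X_{m+1}-y)\,(\rho_{m+1}-\rho_m)(y)\,dy\le\|U_r\|_2\,d. \tag{8}
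$$

*Three-body term.* Given $X_1,\dots,X_m$, write $\rho^x$ for $\rho_{m+1}$ when $X_{m+1}=x$. Write $\rho^{xy}$ for $\rho_{m+2}$ when also $X_{m+2}=y$. The conditional density of $(X_{m+1},X_{m+2},X_{m+3})$ is then $\rho(x)\rho^x(y)\rho^{xy}(z)$.

For nonnegative numbers $f,f',g,g'$ and $f_0=\min(f,f')$,

$$
fg-f'g'\le(f-f_0)g+f_0(g-g')\le|f-f'|\,g+\sqrt{ff'}\,|g-g'| .
$$

Apply this with $f=\rho(y)$, $f'=\rho^x(y)$, $g=\rho(z)$ and $g'=\rho^{xy}(z)$. Multiply by $w\rho(x)$, where $w=W_R(x-y,x-z)$, integrate over $x,y,z$, and use Cauchy–Schwarz:

$$
\begin{aligned}
\mathbb E\,I_3(\rho)&-\mathbb E\,W_R(X_1-X_2,X_1-X_3)\\
&\le\Big(\mathbb E\!\int w^2\rho(x)\rho(z)\Big)^{1/2}\Big(\mathbb E\!\int\rho(x)\rho(z)\,|\rho(y)-\rho^x(y)|^2\Big)^{1/2}\\
&\quad+\Big(\mathbb E\!\int w^2\rho(x)\rho(y)\Big)^{1/2}\Big(\mathbb E\!\int\rho(x)\rho^x(y)\,|\rho(z)-\rho^{xy}(z)|^2\Big)^{1/2}\\
&\le 2\|W_R\|_2\sqrt\tau\,d.
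\end{aligned}\tag{9}
$$

For the last line, the expectations containing $w^2$ are at most $\|W_R\|_2^2\,\tau$, because $\int\rho(x)\rho(x-h)\,dx\le\|\rho\|_2^2$ for every $h$. The other two expectations are exactly those in (7).

Finally, $\|U_r\|_2=r\|U\|_2$ and $\|W_R\|_2=R^2\|W\|_2$. Multiplying (8) by $\lambda a/2$ and (9) by $B_N/6$ gives a total error of at most

$$
C(\lambda r\sqrt\tau+R^2\tau)N^{-1/2}\le\varepsilon_N(1+T(\Phi)).
$$

The lemma now follows from (6). ∎

## 4. From Hartree to NLS

For a state with density $\rho$ and kinetic energy $T$, put $u=\sqrt\rho$, and let $S_h$ denote translation by $h$. Then

$$
\|u-S_hu\|_2\le2\min(1,|h|\sqrt T),\qquad \rho-S_h\rho=(u+S_hu)(u-S_hu).
$$

Hölder's inequality gives

$$
0\le\int(\rho^2-\rho\,S_h\rho)\le2\|u\|_6^3\,\|u-S_hu\|_2,
$$

$$
0\le\int(\rho^3-\rho\,S_h\rho\,S_k\rho)\le2\|u\|_{10}^5\big(\|u-S_hu\|_2+\|u-S_ku\|_2\big).
$$

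For the last bound, write the integrand as $\rho^2(\rho-S_h\rho)+\rho\,S_h\rho\,(\rho-S_k\rho)$. Integrating against $U_r(h)$ and $W_R(h,k)$ and using (F1), we obtain

$$
0\le\|\rho\|_2^2-I_2(\rho)\le CT\,\omega_U\Big(\frac{\sqrt T}r\Big),\qquad 0\le\|\rho\|_3^3-I_3(\rho)\le CT^2\,\omega_W\Big(\frac{\sqrt T}R\Big). \tag{10}
$$

Here $\omega_V(t)=\int V(\xi)\min(1,t|\xi|)\,d\xi$, which tends to $0$ as $t\to0$ by dominated convergence. If $|x|U\in L^1$, then $\omega_U(t)\le Ct$.

In the next two lemmas, $N$ may run through any subsequence, and $\psi_N$ may have any number of particles.

**Lemma 2.** *If $\psi_N$ are states with $F_N(\psi_N)\le C$, then $F_N(\psi_N)\ge L_N(\psi_N)-o(1)$.*

**Proof.** By (4) and (10), it suffices to show that $T=T(\psi_N)$ is bounded. Suppose that $T\to\infty$ along a subsequence. By (3) and (10),

$$
C\ge F_N(\psi_N)\ge(\kappa-o(1))\,T+\frac{B_N}6I_3(\rho). \tag{11}
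$$

This is impossible if $\kappa>0$. So by (5), $B>0$ and $r/R\to0$.

Since $\lambda\ge1$, the bound $F_N(\psi_N)\le C$ also gives $T-\frac a2I_2(\rho)\le o(T)$. Thus $T\le aI_2(\rho)$ for large $N$. This has two consequences:

- $T\le ar^2\|U\|_\infty$, and so $\sqrt T/R\to0$;
- $\|\rho\|_3^3\ge\|\rho\|_2^4\ge I_2(\rho)^2\ge T^2/a^2$.

By (10), $I_3(\rho)\ge(a^{-2}-o(1))T^2$. This contradicts (11). ∎

## 5. States of nearly minimal NLS energy

Define a number $e$ and a set $M\subset L^2(\mathbb R^2)$ as follows.

- In case (i), $e=E^{\rm NLS}_{a,b}$ and $M$ is the set of nonnegative minimizers.
- In case (ii), $e=(\frac12+\frac1s-\frac\zeta4)p$ and $M=\{Q_0\}$.

In case (i), (3) gives $e\ge\min_y(-\frac a2y+\frac b6y^2)>-\infty$.

**Lemma 3.** *If $\psi_N$ are states with $\limsup L_N(\psi_N)\le e$, then there is $v\in M$ such that, along a subsequence,*

$$
L_N(\psi_N)\to e\qquad\text{and}\qquad\langle v,\gamma^{(1)}_{\psi_N}v\rangle\to1 .
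$$

**Proof.** *Compactness.* Let $\rho,T,P$ refer to $\psi_N$, and write

$$
L_N(\psi_N)=\lambda\Big(T-\frac{a_*}2\|\rho\|_2^2\Big)+\Big(\kappa_N\frac{a_*}2\|\rho\|_2^2+\frac{B_N}6\|\rho\|_3^3\Big)+P. \tag{12}
$$

By (3), the first bracket is nonnegative. Since $\kappa>0$ or $B>0$, (3) also shows that the second is at least $c\|\rho\|_2^2-C$. Hence $\|\rho\|_2$, $P$ and the first term of (12) are bounded, and therefore so is $T$.

By (F2), along a subsequence, $\sqrt\rho$ converges to a normalized $v\ge0$, weakly in $H^1$ and strongly in $L^2\cap L^6$. By lower semicontinuity we may also assume

$$
T\to T_\infty\ge T(v),\qquad P\to P_\infty\ge P(v).
$$

*The limit in case (i).* We have

$$
e\ge\lim L_N(\psi_N)=\mathcal E^{\rm NLS}_{a,b}(v)+(T_\infty-T(v))+(P_\infty-P(v))\ge e .
$$

So $L_N(\psi_N)\to e$, $v\in M$, $T_\infty=T(v)$ and $P_\infty=P(v)$.

*The limit in case (ii).* Now $\lambda\to\infty$, so $T_\infty=\frac{a_*}2\|v\|_4^4\le T(v)$. Thus equality holds. By (F1), $v=\sqrt t\,Q_0(\sqrt t\,x+x_0)$ with $t=T(v)=T_\infty$.

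The substitution $x\mapsto x_0-x$ shows that

$$
2\int\big(|x-x_0|^s-|x|^s\big)Q_0(x)^2dx=\int\big(|x-x_0|^s-|x|^s\big)\big(Q_0(x)^2-Q_0(x-x_0)^2\big)dx .
$$

Since $Q_0$ is strictly decreasing, the right side is positive unless $x_0=0$. So $P(v)\ge t^{-s/2}p/s$, with equality only if $x_0=0$. Dropping the first term of (12) and using (2), we get

$$
e\ge\liminf L_N(\psi_N)\ge\kappa t+Bq\,t^2+P(v)\ge p\Big(\frac{1-\zeta}2\,t+\frac\zeta4\,t^2+\frac{t^{-s/2}}s\Big).
$$

The last expression is strictly convex in $t$. At $t=1$ it has derivative $0$ and value $e$. Therefore $t=1$, $x_0=0$, $v=Q_0$ and $L_N(\psi_N)\to e$.

*From the density to the density matrix.* The Euler–Lagrange equation of $v$ reads $hv=\mu v$, where

$$
h=-\Delta+|x|^s-av^2+\tfrac b2v^4\ \text{ in (i)},\qquad h=-\Delta-a_*v^2,\ \ \mu=-1\ \text{ in (ii)}.
$$

By (F3), $\mu$ lies below the essential spectrum. So the bottom of the spectrum is an isolated simple eigenvalue with a strictly positive eigenfunction. That eigenfunction is not orthogonal to $v\ge0$, so the eigenvalue is $\mu$. Thus $h-\mu\ge c\,(1-|v\rangle\langle v|)$ for some $c>0$, and

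$$
c\big(1-\langle v,\gamma^{(1)}_{\psi_N}v\rangle\big)\le\langle\psi_N,(h_{x_1}-\mu)\psi_N\rangle\to\langle v,(h-\mu)v\rangle=0 .
$$

The limit holds because $T\to T(v)$, $\rho\to v^2$ in $L^2$, and, in case (i), $P\to P(v)$. ∎

The set $M$ is nonempty and compact in $L^2$. In case (i), this follows by applying Lemma 3 to one-particle states: first to a minimizing sequence, then to an arbitrary sequence in $M$.

## 6. Proof of the theorem

**Upper bound.** Fix $v\in M$. In case (i), $L_N(v)=e$. In case (ii), $L_N(v)=\kappa_N+B_Nq+p/s\to e$. Together with Lemma 3, this shows that $\ell^{-s}E^{\rm NLS}_{a,b}\to e$. By (10),

$$
\ell^{-s}E_N\le\mathcal E_N(v^{\otimes N})\le L_N(v)+C\lambda\,\omega_U(C/r)=e+o(1). \tag{13}
$$

In case (i) the error vanishes because $\lambda=1$ and $r\to\infty$. In case (ii) it is $O(\lambda/r)=O(\ell^{-s-3}N^{-\alpha})$, which vanishes by (1).

**Lower bound.** For a state $\psi$, put

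$$
\delta(\psi)=\min_{v\in M}\big(1-\langle v,\gamma^{(1)}_\psi v\rangle\big)\in[0,1].
$$

By Lemmas 2 and 3, any (sub)sequence of states with $\limsup F_N(\psi_N)\le e$ has a further subsequence with $F_N(\psi_N)\to e$ and $\delta(\psi_N)\to0$. Hence, for every $\theta>0$,

$$
\liminf_{N}\ \inf_\psi F_N(\psi)\ge e,\qquad \liminf_N\ \inf_{\delta(\psi)\ge\theta}F_N(\psi)>e .
$$

By Lemma 1, there is therefore $c_\theta>0$ such that

$$
\mathcal E_N(\Phi)\ge e-o(1)+c_\theta\,\mathbb P\big(\delta(\Phi^{[m]})\ge\theta\big), \tag{14}
$$

uniformly over $N$-particle states $\Phi$, with $m$ as in that lemma. With (13), this gives $\ell^{-s}E_N\to e$, and all the statements about energies follow.

**Density matrices.** Let $\Phi_N=\ell^N\Psi_N(\ell\,\cdot)$, and let $\psi_N=\Phi_N^{[m]}$ be the random state from Lemma 1. Since $\mathcal E_N(\Phi_N)\to e$, (14) gives $\mathbb E\,\delta(\psi_N)\to0$.

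Fix a dense sequence in $M$, and let $v_N$ be its first element such that

$$
1-\langle v_N,\gamma^{(1)}_{\psi_N}v_N\rangle<\delta(\psi_N)+1/N .
$$

This is a random element of $M$. Call its law $\nu_N$.

For a unit vector $v$, write $\Pi_v^k=|v^{\otimes k}\rangle\langle v^{\otimes k}|$. Every state $\psi$ with at least $k$ particles satisfies

$$
\operatorname{Tr}\big|\gamma^{(k)}_\psi-\Pi^k_v\big|\le2\big(1-\operatorname{Tr}\Pi^k_v\gamma^{(k)}_\psi\big)^{1/2}\le2\sqrt k\,\big(1-\langle v,\gamma^{(1)}_\psi v\rangle\big)^{1/2}.
$$

The first inequality is an identity for rank-one density matrices and extends to mixtures by Jensen's inequality. The second follows from $1-\Pi_v^k\le\sum_{i=1}^k(1-|v\rangle\langle v|)_i$.

Apply this to $\psi_N$ and $v_N$, take expectations, and use (6). For each fixed $k$ and $N\ge2k$,

$$
\operatorname{Tr}\Big|\gamma^{(k)}_{\Phi_N}-\int_M\Pi^k_v\,d\nu_N(v)\Big|\le2\sqrt k\,\big(\mathbb E\,\delta(\psi_N)+1/N\big)^{1/2}\to0 .
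$$

If $M$ is a single point, this is the claimed convergence of the whole sequence. That covers case (ii), and case (i) when the minimizer is unique up to a phase.

In general, since $M$ is compact, $\nu_N$ converges weakly along a subsequence to a probability measure $\nu$ on $M$. The map $v\mapsto\Pi_v^k$ is continuous from $M$ to the trace class. By a partition of unity, it is a uniform limit of finite sums of continuous scalar functions times fixed operators. Hence $\int\Pi_v^k\,d\nu_N\to\int\Pi^k_v\,d\nu$ in trace norm along that subsequence, for every $k$. ∎

**Remark (no trap).** Lemmas 1 and 2 remain valid, with the same proofs, when the trap and the term $P$ are deleted. Take the parameters of (i), and let $G$ be the untrapped NLS infimum. Then $L_N(\psi)\ge L_N(\sqrt{\rho_\psi})\ge G$, so the two lemmas give $\liminf E_N\ge G$. Product states and (10) give the reverse inequality. Thus the untrapped energy also converges, for general $W$. This question was raised in [NR] and answered in [Ng] for potentials of product form.
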